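\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OC}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
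\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Tilting modules and Braden--MacPherson sheaves]{Tilting modules and Braden--MacPherson sheaves via Verma embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of K\"ubel's theorem that Fiebig's localization functor turns indecomposable deformed tilting modules into Braden--MacPherson sheaves for the reversed order. We test the stalks against homomorphisms to dual Verma modules. The relations along the edges then come from Verma's embedding theorem, and the minimality of the stalks comes from Fitting's lemma. Singular and non-integral blocks are included, as are all localizations of the deformation ring at prime ideals.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple Lie algebra $\g$, a Borel subalgebra $\lb$ and a Cartan subalgebra $\h\subset\lb$. Put $S=S(\h)$, and let $A$ be the local ring of $S$ at a prime ideal contained in $S\h$. The highest weights in a block of the deformed category $\OC_A$ form an orbit $\Lambda$ of an integral Weyl group. They are the vertices of a moment graph, whose edges come from reflections and are labelled by coroots. The structure functor $\VV$, followed by the localization functor $\LL$, attaches a sheaf on this graph to every module of the block that has a Verma flag.

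Fiebig \cite{F3} showed that the indecomposable projective modules give the sheaves of Braden and MacPherson \cite{BM}. K\"ubel \cite{K2} proved the counterpart for tilting modules. It says that $\LL(\VV K)$ is $\downarrow$-projective for every deformed tilting module $K$, and that
\[
\LL(\VV K_A(w))\cong\B^{\downarrow}(w)\otimes_S A .
\]
Here $K_A(w)$ is the indecomposable tilting module of highest weight $w\in\Lambda$, and $\B^\downarrow(w)$ is the Braden--MacPherson sheaf built downwards from $w$. We reprove these two statements as Theorems \ref{thm:proj} and \ref{thm:main}.

The proof in \cite{K2} is modelled on the treatment of projective modules in \cite{J}. To handle an edge, it splits the localized category into subgeneric blocks and uses the list of their tilting modules and the endomorphism rings of their projectives. To identify the sheaf, it uses the decomposition theorem for $\downarrow$-projective sheaves and the indecomposability of $\LL(\VV K_A(w))$, which is normally deduced from the full faithfulness of $\VV$. One could instead start from the equivalence of categories in \cite{F3} and the tilting equivalence of \cite{S1}, or from the description of $\VV K$ by translation functors in \cite{S2}. These routes also rely on the full faithfulness of $\VV$.

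We replace these tools by one criterion, Proposition \ref{prop:test}. An element of $\VV K$ is a homomorphism $m\colon P\to K$ from the antidominant projective. Its component at a vertex $x$ vanishes modulo a prime $\q$ if and only if, over the residue field of $\q$, it is killed by every homomorphism $K\to\nabla(x)$. When $\q$ is generated by a coroot, the criterion and Verma's embedding theorem give the relation along an edge. When $\q$ is maximal, the criterion and Fitting's lemma show that each stalk is the projective cover prescribed by Braden and MacPherson. So $\LL(\VV K_A(w))$ is seen directly to be the output of their algorithm. Beyond standard facts on Verma, projective and tilting modules, we quote only Fiebig's description of the center of a block, which is needed to state the theorem.

Some ingredients are taken from earlier work. The map $K\to\nabla(x)^r$ that shows the stalks to be free is K\"ubel's \cite{K2}, who builds on \cite[Lemma 7.4]{F3}. Lemma \ref{lem:sections} is a form of a result of Fiebig \cite{F3}, see \cite[Proposition 3.14]{J}, and we include a direct proof. The lifting argument in Lemma \ref{lem:first} is of a kind familiar from Ringel's theory of tilting modules \cite{R}. What we have not seen elsewhere is the treatment of the edges and of minimality by the criterion above.

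\section{Preliminaries}

We grade $S$ with $\h$ in degree $2$. Throughout, $\p\subset S\h$ is a prime ideal and $A=S_\p$. Thus $A$ is an arbitrary localization of $S_{(0)}=S_{S\h}$ at a prime ideal. We write $\m$ for its maximal ideal, $\K$ for its residue field and $Q$ for its quotient field.

\subsection{Moment graphs and sheaves}

A \emph{moment graph} $\G$ is a finite simple graph with a label $\alpha_E\in\h\setminus\{0\}$ on each edge $E$, and with a partial order on its vertex set $\V$ in which adjacent vertices are comparable. We scale the labels so that proportional ones are equal. We always assume that \emph{all labels lie in $\p$} and that \emph{different edges with the same label are disjoint}. The second assumption is the GKM-property.

Let $T$ be $S$ or $A$. For $T=S$, modules and maps are graded. A \emph{$T$-sheaf} $\M$ consists of $T$-modules $\M_x$ for the vertices, $T/\alpha_ET$-modules $\M_E$ for the edges, and maps $\rho_{x,E}\colon\M_x\to\M_E$ for $x\in E$. Its sections over $I\subset\V$ are
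\[
\Gamma(I,\M)=\Big\{(s_x)\in\bigoplus_{x\in I}\M_x \;\Big|\; \rho_{x,E}(s_x)=\rho_{y,E}(s_y)\text{ for all edges }E=\{x,y\}\subset I\Big\}.
\]
We call $I$ an \emph{upper set} if $x\in I$ and $y\geq x$ imply $y\in I$.

\begin{definition}
A $T$-sheaf $\M$ is \emph{$\downarrow$-projective} if the following hold.
\begin{itemize}
\item[(P1)] Each $\M_x$ is free of finite rank.
\item[(P2)] $\Gamma(\V,\M)$ maps onto each $\M_x$, and onto $\Gamma(I,\M)$ for each upper set $I$.
\item[(P3)] For each edge $E=\{x,y\}$ with $x>y$, the map $\rho_{x,E}$ is surjective with kernel $\alpha_E\M_x$.
\end{itemize}
\end{definition}

\subsection{Localization and sections}

The \emph{structure algebra} of $\G$ is
\[
\ZZ=\Big\{(z_x)\in\prod_{x\in\V}A\;\Big|\; z_x\equiv z_y \bmod \alpha_E\text{ for all edges }E=\{x,y\}\Big\}.
\]
We have $\ZZ\otimes_AQ=\prod_{x\in\V}Q$. Let $e_x$ be the primitive idempotents of this ring, and put $e_I=\sum_{x\in I}e_x$.

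Let $M$ be a $\ZZ$-module that is finitely generated and torsion free over $A$, regarded as a subset of $M\otimes_AQ$. The sheaf $\LL(M)$ of \cite{F3} has the stalks $\LL(M)_x=e_xM$. For an edge $E=\{x,y\}$ one puts
\[
M(E)=(e_x+e_y)M+\alpha_Ee_xM,
\]
and $\LL(M)_E$ is the push-out of the two projections $e_xM\leftarrow M(E)\to e_yM$. This means that for $a\in e_xM$ and $b\in e_yM$
\begin{equation}\label{eq:glue}
\rho_{x,E}(a)=\rho_{y,E}(b)\iff a+b\in M(E).
\end{equation}
Both projections are surjective, so $\rho_{x,E}$ is surjective. Taking $b=0$ gives
\begin{equation}\label{eq:kernel}
\ker\rho_{x,E}=\alpha_Ee_xM+\{e_xm\mid m\in M,\ e_ym=0\}.
\end{equation}
We identify a section $(s_x)$ of $\LL(M)$ with the element $\sum s_x$ of $M\otimes_AQ$.

\begin{lemma}\label{lem:sections}
If $I\subset\V$ and $e_IM$ is free over $A$, then $\Gamma(I,\LL(M))=e_IM$.
\end{lemma}

\begin{proof}
If $\G$ has no edges, all $e_x$ lie in $\ZZ$ and the claim is clear. Assume that it has edges. By \eqref{eq:glue}, the elements of $e_IM$ are sections. Conversely, let $s$ be a section over $I$.

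Fix a label $\gamma$, and let $c_\gamma$ be the product of the other labels. Partition $\V$ into parts $J$, namely the edges labelled $\gamma$ and the remaining single vertices. All the elements $c_\gamma e_J$ and $c_\gamma\gamma e_x$ lie in $\ZZ$. If $J\cap I=\{x\}$, write $s_x=e_xm$ with $m\in M$. Then $c_\gamma e_Js=e_I(c_\gamma e_Jm)\in e_IM$. If $J$ is an edge contained in $I$, then $c_\gamma e_Js\in c_\gamma M(J)\subset M$ by \eqref{eq:glue}, and this element is fixed by $e_I$. Summing over $J$ gives $c_\gamma s\in e_IM$.

The $c_\gamma$ have no common prime factor in the factorial ring $A$. Hence the coordinates of $s$ in a basis of $e_IM$ have no denominators.
\end{proof}

\subsection{Braden--MacPherson sheaves}

Let $U_x$ be the set of edges joining $x$ to a larger vertex. For a $T$-sheaf $\M$, let
\[
\rho_x\colon\M_x\longrightarrow\bigoplus_{E\in U_x}\M_E
\]
have the components $\rho_{x,E}$. A section over $\{y\mid y>x\}$ also gives an element of this direct sum, through the upper ends of the edges. Denote by $\M_{\delta x}$ the submodule of the elements obtained in this way. Write $\m_T$ for $S\h$ if $T=S$ and for $\m$ if $T=A$.

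The algorithm of \cite[\S1.4]{BM}, started at $w\in\V$, constructs a $T$-sheaf $\M$ with the following properties.
\begin{itemize}
\item[(B1)] $\M_w\cong T$, and $\M_x=0$ unless $x\leq w$.
\item[(B2)] $\M$ satisfies (P1) and (P3).
\item[(B3)] For $x<w$, the map $\rho_x$ has image $\M_{\delta x}$, and its kernel lies in $\m_T\M_x$.
\end{itemize}
These conditions determine $\M$ up to isomorphism, by descending induction on the vertices. Indeed, (P3) determines each edge from its upper end, and (B3) says that $\rho_x$ is a projective cover of a module that is already known.

For $T=S$ this sheaf is the \emph{Braden--MacPherson sheaf} $\B^\downarrow(w)$. It is also the unique indecomposable $\downarrow$-projective $S$-sheaf with (B1), see \cite[\S3.5]{J} or \cite[\S6]{FW}, and this is how it is introduced in \cite{K2}.

\begin{lemma}\label{lem:base}
An $A$-sheaf with {\rm(B1)--(B3)} is isomorphic to $\B^\downarrow(w)\otimes_SA$.
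\end{lemma}

\begin{proof}
Let $S'\subset S$ be the symmetric algebra of the span of the labels, and let $\B'$ be the result of the algorithm over $S'$. Both $T=S$ and $T=A$ are flat over $S'$, so the base change to $T$ commutes with kernels, images and sections. In both cases the labels lie in $\m_T$. Hence $\B'\otimes_{S'}T$ satisfies (B1)--(B3). By uniqueness, $\B^\downarrow(w)\cong\B'\otimes_{S'}S$, and the given sheaf is isomorphic to $\B'\otimes_{S'}A$.
\end{proof}

\section{Deformed category $\OC$}

In this section $F$ denotes the residue field of a prime ideal of $A$, and $T$ is $A$ or $F$. A subscript $F$ on a module or a map denotes base change from $A$ to $F$.

Let $\tau\colon\h\to T$ be the structure map. The category $\OC_T$ consists of the finitely generated $\g\otimes T$-modules that are locally finite over $\lb\otimes T$ and are sums of weight spaces for the weights $x+\tau$, $x\in\h^*$. It contains the Verma modules $\Delta_T(x)$ and their duals $\nabla_T(x)$. Their weight spaces are free of finite rank over $T$, and their formation commutes with base change. A \emph{$\Delta$-flag} or \emph{$\nabla$-flag} is a finite filtration with subquotients of the respective kind. We order $\h^*$ in the usual way.

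\begin{prop}[{\cite[2.12, 2.13]{S2}, \cite[Theorem 2.7]{F1}}]\label{prop:hom}
\leavevmode
\begin{enumerate}
\item Let $N,N'\in\OC_T$ have a $\Delta$-flag and a $\nabla$-flag, respectively. Then $\Ext^1(N,N')=0$, and $\Hom(N,N')$ is free over $T$ of rank
\[
\sum_x\,(N:\Delta_T(x))\,(N':\nabla_T(x)).
\]
For $T=A$, base change gives $\Hom(N,N')\otimes_AF\cong\Hom(N_F,N'_F)$.
\item If $P$ is projective in $\OC_A$, then $P_F$ is projective in $\OC_F$.
\end{enumerate}
\end{prop}

The next theorem is the dual of two classical facts on Verma modules, applied to the split semisimple Lie algebra $\g\otimes F$. We write $s_\alpha\cdot x=x-\langle x+\rho,\check\alpha\rangle\alpha$, where $\rho$ is half the sum of the positive roots.

\begin{theorem}[Verma, see {\cite[\S7.6]{D}}]\label{thm:verma}
\leavevmode
\begin{enumerate}
\item Every nonzero homomorphism $\nabla_F(x)\to\nabla_F(y)$ is surjective.
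\item Let $\alpha$ be a positive root such that $\tau(\check\alpha)=0$ in $F$ and $\langle x+\rho,\check\alpha\rangle$ is a positive integer. Then there is a surjection $\nabla_F(x)\to\nabla_F(s_\alpha\cdot x)$.
\end{enumerate}
\end{theorem}

\subsection{Blocks}

For $\lambda\in\h^*$, let $\RR_\lambda$ be the set of roots $\alpha$ for which $(\lambda+\tau)(\check\alpha)$ is an integer in $\K$. Since $\p\subset S\h$, this means that $\langle\lambda,\check\alpha\rangle\in\Z$ and $\check\alpha\in\p$. Let $\W_\lambda$ be the group generated by the corresponding reflections. The blocks $\OC_{A,\Lambda}$ of $\OC_A$ are indexed by the orbits $\Lambda=\W_\lambda\cdot\lambda$, see \cite[Proposition 2.8, Corollary 3.3]{F1}. We fix one of them and take $\lambda$ to be its antidominant element.

From now on $\G$ is the moment graph of this block. Its vertex set is $\Lambda$, with the order of $\h^*$. For each positive $\alpha\in\RR_\lambda$, two different vertices $x$ and $s_\alpha\cdot x$ are joined by an edge with label $\check\alpha$. Both standing assumptions hold. The number $\langle x+\rho,\check\alpha\rangle$ is an integer, and it is positive exactly when $x>s_\alpha\cdot x$.

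\begin{remark}
The edges generate the Bruhat order on $\Lambda$, which may have fewer relations than $\leq$. Both orders give the same sheaf $\B^\downarrow(w)$. Indeed, they orient the edges in the same way, and every upper set for $\leq$ is one for the Bruhat order. So the sheaf built with the Bruhat order is indecomposable, $\downarrow$-projective for $\leq$, and satisfies (B1).
\end{remark}

Let $P\in\OC_{A,\Lambda}$ be the projective cover of the simple object of highest weight $\lambda$. The following theorem underlies the definition of $\VV$.

\begin{theorem}[{\cite[Theorem 3.6]{F1}, \cite{F2}}]\label{thm:center}
The module $P$ has a $\Delta$-flag in which each $\Delta_A(x)$, $x\in\Lambda$, occurs once. The algebra $\ZZ$ acts on the objects of $\OC_{A,\Lambda}$, compatibly with all morphisms, and $z\in\ZZ$ acts on $\Delta_A(x)$ by $z_x$. This action identifies $\ZZ$ with $\End(P)$.
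\end{theorem}

The references treat $A=S_{(0)}$. The general case, which is the form used in \cite{K2}, follows by localizing: an edge whose label becomes a unit imposes no condition, and the components that remain are the blocks of $\OC_A$.

\subsection{Deformed tilting modules}

We call a module \emph{tilting} if it has a $\Delta$-flag and a $\nabla$-flag. This includes all the deformed tilting modules of \cite{S2,K2}. Since $\Delta_T(x)$ and $\nabla_T(x)$ have the same character, they occur in a tilting module equally often.

For $w\in\Lambda$, the tilting module $K_A(w)\in\OC_{A,\Lambda}$ is the deformation of the indecomposable tilting module of highest weight $w$ in $\OC_\K$, see \cite[Proposition 3.2]{K1}. So $K_A(w)_\K$ is indecomposable, $\nabla_A(w)$ occurs once in $K_A(w)$, and every other $\nabla_A(x)$ that occurs has $x<w$.

We write a $\nabla$-flag of a module $N$ as $0=N_0\subset\dots\subset N_n=N$, with $N_i/N_{i-1}\cong\nabla_T(x_i)$.

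\begin{lemma}\label{lem:order}
Let $N\in\OC_{A,\Lambda}$ have a $\nabla$-flag, and let $I\subset\Lambda$ be an upper set. Then the flag can be chosen so that, for some $k$, we have $x_i\in I$ if and only if $i>k$.
\end{lemma}

\begin{proof}
Let $y\in I$ and $x\notin I$, so that $y\not<x$. In an extension with submodule $\Delta_A(x)$ and quotient $\Delta_A(y)$, the weight $y$ is maximal, so the extension splits. Dually, $\Ext^1(\nabla_A(x),\nabla_A(y))=0$. Hence a subquotient $\nabla_A(y)$ lying directly below $\nabla_A(x)$ can be moved above it. Repeat this as long as possible.
\end{proof}

\begin{lemma}\label{lem:first}
Let $N\in\OC_F$ have a $\nabla$-flag, and let $f\colon N\to\nabla_F(x)$ be nonzero. Let $i$ be the least index with $f(N_i)\neq0$.
\begin{enumerate}
\item We have $f(N_i)=\nabla_F(x)$ and $x_i\geq x$. In particular, $f$ is surjective.
\item If $N$ is an indecomposable tilting module and $x_i=x$, then $N_i=N$.
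\end{enumerate}
\end{lemma}

\begin{proof}
The map $\nabla_F(x_i)\to\nabla_F(x)$ induced by $f$ is nonzero, hence surjective by Theorem \ref{thm:verma}(1). This gives (1). If $x_i=x$, it is bijective, so $f|_{N_i}$ has kernel $N_{i-1}$. For tilting $N$ we have $\Ext^1(N,N_{i-1})=0$. Hence there is $u\colon N\to N_i$ with $f\circ u=f$. As an element of the finite dimensional algebra $\End(N)$, the map $u$ is not nilpotent. If $N$ is indecomposable, Fitting's lemma shows that $u$ is invertible, so $N_i=N$.
\end{proof}

\section{Tilting modules as sheaves on moment graphs}

\subsection{The functor $\VV$}

The structure functor is the exact functor
\[
\VV=\Hom(P,\cdot)\colon\OC_{A,\Lambda}\longrightarrow\ZZ\text{-mod}.
\]
By Proposition \ref{prop:hom} and Theorem \ref{thm:center}, $\VV\nabla_A(x)$ is free of rank one over $A$, and $\Hom(P_F,\nabla_F(x))$ is one-dimensional for every $F$. An element $z\in\ZZ$ acts on $\nabla_A(x)$ by a scalar. This scalar is $z_x$, because there is a nonzero map $\Delta_A(x)\to\nabla_A(x)$.

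Fix a tilting module $K\in\OC_{A,\Lambda}$, and put
\[
M=\VV K,\qquad \KK=\LL(M).
\]
A $\nabla$-flag of $K$ gives a filtration of $M$ with subquotients $\VV\nabla_A(x_i)$. So $M$ is free over $A$, and $\KK_x=e_xM$ is torsion free of rank $(K:\nabla_A(x))$.

\begin{lemma}\label{lem:flabby}
Let $I$ be an upper set, and choose a flag of $K$ and an index $k$ as in Lemma \ref{lem:order}. Then
\[
\{m\in M\mid e_Im=0\}=\VV K_k\qquad\text{and}\qquad\Gamma(I,\KK)=e_IM .
\]
\end{lemma}

\begin{proof}
Consider the exact sequence $0\to\VV K_k\to M\to\VV(K/K_k)\to0$ of free $A$-modules. After tensoring with $Q$, the idempotent $e_I$ acts as $0$ on the first term and as $1$ on the last. This gives the first equality and shows that $e_IM\cong\VV(K/K_k)$ is free. Now apply Lemma \ref{lem:sections}.
\end{proof}

\begin{prop}\label{prop:test}
Let $x\in\Lambda$. The stalk $\KK_x$ is free of rank $(K:\Delta_A(x))$. If $\q\subset A$ is a prime ideal with residue field $F$, then for every $m\in M$
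\[
e_xm\in\q\KK_x\iff f\circ m_F=0\ \text{ for all } f\colon K_F\to\nabla_F(x).
\]
\end{prop}

\begin{proof}
Let $f_1,\dots,f_r$ be a basis of $\Hom(K,\nabla_A(x))$, so that $r=(K:\Delta_A(x))$ is the rank of $\KK_x$. Identify $\VV\nabla_A(x)$ with $A$, and define
\[
\varphi\colon M\to A^r,\qquad\varphi(m)=(f_1\circ m,\dots,f_r\circ m).
\]
Since $\varphi(zm)=z_x\varphi(m)$ for $z\in\ZZ$, the map $\varphi$ factors through $e_x\colon M\to\KK_x$.

Suppose that $\varphi$ is not surjective. By Nakayama's lemma, some nonzero linear form $(c_j)$ on $\K^r$ kills the reduction of $\varphi(M)$. By base change, $f=\sum c_j(f_j)_\K$ is a nonzero map $K_\K\to\nabla_\K(x)$ that kills all of $\Hom(P_\K,K_\K)$ under composition. But $f$ is surjective by Lemma \ref{lem:first}(1) and $P_\K$ is projective, so a nonzero map $P_\K\to\nabla_\K(x)$ lifts along $f$. This is a contradiction.

So the torsion free module $\KK_x$ of rank $r$ maps onto $A^r$, and hence isomorphically. It follows that $e_xm\in\q\KK_x$ if and only if $(f_j)_F\circ m_F=0$ for all $j$. Finally, the $(f_j)_F$ span $\Hom(K_F,\nabla_F(x))$ by Proposition \ref{prop:hom}(1).
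\end{proof}

\subsection{Deformed tilting modules and Braden--MacPherson sheaves}

\begin{theorem}\label{thm:proj}
For every tilting module $K\in\OC_{A,\Lambda}$, the sheaf $\LL(\VV K)$ is $\downarrow$-projective.
\end{theorem}

\begin{proof}
Proposition \ref{prop:test} gives (P1). The elements of $M$ are global sections, so (P2) follows from $\KK_x=e_xM$ and Lemma \ref{lem:flabby}.

For (P3), take an edge $\{x,y\}$ with $x>y=s_\alpha\cdot x$. By \eqref{eq:kernel}, we must show that $e_xm\in\check\alpha\KK_x$ for every $m\in M$ with $e_ym=0$. Let $F$ be the residue field of the prime ideal $\check\alpha A$. Theorem \ref{thm:verma}(2) gives a surjection $\theta\colon\nabla_F(x)\to\nabla_F(y)$. As $P_F$ is projective, composition with $\theta$ is a surjection
\[
\Hom(P_F,\nabla_F(x))\longrightarrow\Hom(P_F,\nabla_F(y)).
\]
Both spaces are one-dimensional, so it is also injective. Now let $f\colon K_F\to\nabla_F(x)$ be any homomorphism. Proposition \ref{prop:test} at $y$ gives $(\theta\circ f)\circ m_F=0$, and therefore $f\circ m_F=0$. Proposition \ref{prop:test} at $x$ then gives $e_xm\in\check\alpha\KK_x$.
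\end{proof}

\begin{theorem}\label{thm:main}
For every $w\in\Lambda$ we have $\LL(\VV K_A(w))\cong\B^\downarrow(w)\otimes_SA$.
\end{theorem}

\begin{proof}
Take $K=K_A(w)$. By Lemma \ref{lem:base}, it suffices to check (B1)--(B3) for $\KK$. The ranks in Proposition \ref{prop:test} give (B1), and Theorem \ref{thm:proj} gives (B2).

For (B3), let $x<w$ and $I=\{y\mid y>x\}$. By Lemma \ref{lem:flabby}, the sections over $I$ are the elements $e_Im$ with $m\in M$. The image of $e_Im$ in $\bigoplus_{E\in U_x}\KK_E$ is $\rho_x(e_xm)$. Hence $\rho_x$ has image $\KK_{\delta x}$.

Now let $a\in\ker\rho_x$. Extended by zero, $a$ is a section over the upper set $I\cup\{x\}$. So by Lemma \ref{lem:flabby} there is $m\in M$ with $e_xm=a$ and $e_Im=0$. Choose a flag of $K$ and an index $k$ for $I$ as in Lemma \ref{lem:order}. Then $m$ maps $P$ into $K_k$, again by Lemma \ref{lem:flabby}. Moreover $k$ is less than the length of the flag, since $w\in I$.

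We claim that every $f\colon K_\K\to\nabla_\K(x)$ vanishes on $(K_k)_\K$. Otherwise, the index $i$ of Lemma \ref{lem:first} for the reduced flag satisfies $i\leq k$. Then $x_i\geq x$ and $x_i\notin I$, so $x_i=x$. As $K_\K$ is indecomposable, Lemma \ref{lem:first}(2) gives $(K_i)_\K=K_\K$, which is impossible for $i\leq k$. Thus $f\circ m_\K=0$ for all $f$, and Proposition \ref{prop:test} with $\q=\m$ gives $a\in\m\KK_x$.
\end{proof}

For $A=S_{(0)}$, the ranks of the stalks give the multiplicity formula of \cite{K2} for the indecomposable tilting modules $K(w)$ of the ordinary category $\OC$.

\begin{cor}
For all $x,w$ in a block of $\OC$, we have $(K(w):\Delta(x))=\operatorname{rk}_S\B^\downarrow(w)_x$.
\end{cor}

\begin{proof}
The left side equals $(K_A(w):\Delta_A(x))$. Combine Proposition \ref{prop:test} with Theorem \ref{thm:main}.
\end{proof}

\end{document}
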